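\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}

\title{Hermitian lattices and van Geemen--Sarti involutions on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A K3 surface with a van Geemen--Sarti involution may be isomorphic to the resolution of its quotient, and this happens along a 5-dimensional family with complex multiplication by $\Q(\sqrt{-2})$. Garbagnati found normal forms for the complex multiplication and for the quotient map on this family, and deduced a criterion for a surface and its quotient to have isometric N\'eron--Severi groups. We give a short proof of these results. It rests on one observation: the quotient map identifies the dual of the generic transcendental lattice with the transcendental lattice of the quotient, so the complex multiplication makes this lattice a unimodular Hermitian lattice over $\Z[\sqrt{-2}]$.

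The same duality gives infinitely many families of Picard number 10 in which the quotient by a symplectic involution preserves the N\'eron--Severi group.
\end{abstract}

\maketitle

\section{Introduction}

A symplectic involution on a K3 surface $X$ produces a second K3 surface, the minimal resolution $Y$ of the quotient, and a rational map $\pi:X\dashrightarrow Y$ of degree 2. The two surfaces have the same Picard number, but their N\'eron--Severi groups are seldom isometric. The best known exception is the family $\cN$ of elliptic K3 surfaces with a 2-torsion section, where the involution is the translation by that section (a van Geemen--Sarti involution). Its very general member has $NS(X)\simeq NS(Y)\simeq U\oplus N$, with $N$ the Nikulin lattice, see \cite[Proposition 4.2]{vGS}. Van Geemen and Sch\"utt \cite[Proposition 6.2]{vGSc} found a 5-dimensional subfamily $\cL\subset\cN$ on which $X\simeq Y$, and showed that the resulting self-map of $X$ induces a complex multiplication $\nu$ by $\sqrt{-2}$.

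The purpose of this paper is to give a simple proof of the main results of Garbagnati \cite[Theorem 6.1 and Corollary 6.2, see also Theorem 1.4]{G}, which are the next two statements. They involve the lattice
$$\Gamma:=\left(\langle-4\rangle\oplus\langle-2\rangle\right)^{\oplus4}\oplus\left(\langle-8\rangle\oplus\langle-4\rangle\right)\oplus\left(\langle8\rangle\oplus\langle4\rangle\right).$$

\begin{theorem}{\rm (See Theorem \ref{thm: main})}
Let $X\in\cL$ with $\rho(X)=10$. There are a finite index embedding $\Gamma\subset T_X$ and an isometry $j:T_Y\to T_X$ such that, in the standard basis of $\Gamma$,
$$\gamma:=j\circ\pi_*=\begin{bmatrix}0&1\\2&0\end{bmatrix}^{\oplus6},\qquad \nu=\begin{bmatrix}0&1\\-2&0\end{bmatrix}^{\oplus6}.$$
If $\rho(X)>10$, the same holds for the orthogonal complements of $U\oplus N$ in place of $T_X$ and $T_Y$.
\end{theorem}

\begin{theorem}{\rm (See Corollary \ref{cor: criterion})}
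Let $Z\in\cN$, and let $W$ be the resolution of its quotient by the van Geemen--Sarti involution. If $\gamma$ preserves $(T_Z)_\Q$, then $NS(Z)\simeq NS(W)$ and $T_Z\simeq T_W$.
\end{theorem}

The proof in \cite{G} specializes $X$ five times, by gluing singular fibers, until the Picard number is 20. It follows the quotient map on the new fiber components at each step, and then rebuilds $\nu$ going back along the chain. Here we look at no singular fiber and use no explicit marking. In Section \ref{sec: duality} we show that $\pi_*(T_X^\vee)=T_Y$. In Section \ref{sec: main} we deduce that $(T_X,\nu)$ is an even unimodular Hermitian lattice, and we split it into three pieces of rank 2 by an elementary argument. Both matrices are read off from the pieces: $\nu$ is the multiplication by $\sqrt{-2}$, and $\gamma$ is its composition with a complex conjugation. This also gives the sixth block of $\gamma$, which is left unspecified in \cite{G}.

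In Section \ref{sec: rank 10}, which is not needed for the main results, we prove the existence statement \cite[Theorem 1.1]{G}. The number 12 printed there is the rank of the transcendental lattice; the dimension is 10.

\begin{theorem}{\rm (See Theorem \ref{thm: rank 10})}
For every odd $m>0$ there is a 10-dimensional family of projective K3 surfaces whose very general member has a symplectic involution with $NS(X)\simeq NS(Y)$, and this lattice has discriminant $2^6m^2$.
\end{theorem}

These are not the families of \cite[Theorem 2.6]{G}, which turn out not to have the required property, see Remark \ref{rem: correction}. We do not treat the classification in Picard number 11 or the automorphisms of order 3, which are also studied in \cite{G}.

The tools are classical. Dual lattices were used by Nikulin \cite{NikRat} to compute the transcendental lattice of a quotient, and the decomposition of the invariant lattice behind Lemma \ref{lem: duality} appears in \cite[proof of Proposition 3.5]{CG}. Viewing a transcendental lattice as a Hermitian lattice is standard for non-symplectic automorphisms, see \cite{DK}. Lemma \ref{lem: hermitian} belongs to the general theory of indefinite Hermitian lattices \cite{Sh}. We prove it directly, by the usual method of splitting off summands with the help of isotropic vectors, as in \cite[Chapter V]{Se} and \cite{A}.

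\section{The van Geemen--Sarti involution and its quotient map}\label{sec: duality}

\subsection{Preliminaries}
For a lattice $L$ we write $L^\vee$ for its dual, $d(L)$ for the order of $L^\vee/L$, and $\ell(L)$ for the minimal number of generators of this group. Root lattices are negative definite, and the columns of a matrix are the images of the basis vectors. If $L$ is a primitive nondegenerate sublattice of a unimodular lattice, the orthogonal projection of the latter to $L_\Q$ is $L^\vee$. For a projective K3 surface $X$ with 2-form $\omega_X$, the space $(T_X)_\Q$ is the smallest subspace of $H^2(X,\Q)$ whose complexification contains $\omega_X$.

\begin{proposition}\label{prop: push}{\rm (See \cite[Section 1.3 and Proposition 1.8]{vGS})}
Let $\iota$ be a symplectic involution on a projective K3 surface $X$, and let $I\simeq U^{\oplus3}\oplus E_8(2)$ be its invariant lattice. Let $N\subset H^2(Y,\Z)$ be the primitive closure of the span of the eight exceptional curves, so that $N^\vee/N\simeq(\Z/2\Z)^6$. Then $\pi_*:H^2(X,\Z)\to H^2(Y,\Z)$ vanishes on $I^\perp$, multiplies the form of $I$ by 2, and has image $N^\perp\simeq U(2)^{\oplus 3}\oplus E_8$. It maps $(T_X)_\Q$ onto $(T_Y)_\Q$.
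\end{proposition}

\begin{proposition}\label{prop: extend}{\rm (See \cite[Theorem 1.14.4]{NikInt})}
Let $L$, $L'$ be primitive sublattices of the K3 lattice $\Lambda_{K3}$, of signature $(2,10)$ and with $\ell(L)\leq8$. Every isometry $L\to L'$ extends to an isometry of $\Lambda_{K3}$.
\end{proposition}

We also use Meyer's theorem: an indefinite rational quadratic form in at least five variables has a nonzero isotropic vector \cite[Chapter IV, Section 3.2]{Se}.

\subsection{The quotient map and the dual lattice}
Let $Z\in\cN$ have any Picard number. We denote by $F$ the fiber, by $S$ the zero section, by $\sigma$ the van Geemen--Sarti involution and by $I$ its invariant lattice. The resolution $W$ of $Z/\sigma$ has an induced elliptic fibration, with fiber $F_W$ and zero section $S_W$. The torsion section $\sigma(S)$ is disjoint from $S$, so $S$ contains no fixed point, and
\begin{equation}\label{eq: F and S}
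\pi_*F=2F_W,\qquad \pi_*S=\pi_*\sigma(S)=S_W.
\end{equation}

\begin{definition}
Let $\Lambda_Z$ be the orthogonal complement of $\langle F,S+\sigma(S)\rangle$ in $I$. Let $\Lambda'_W$ be the orthogonal complement of $\langle F_W,S_W\rangle\oplus N\simeq U\oplus N$ in $H^2(W,\Z)$.
\end{definition}

Both lattices are primitive of signature $(2,10)$, and $\ell(\Lambda'_W)=6$. They contain $T_Z$ and $T_W$ respectively, with equality if $\rho(Z)=10$. The lattice $\Lambda_Z$ is the one described in \cite{G} as the orthogonal complement of $\varphi(U\oplus N)$, because $\varphi(U\oplus N)$ is spanned over $\Q$ by $F$, $S$ and $I^\perp$.

\begin{lemma}\label{lem: duality}
The map $\pi_*$ restricts to a bijection $\Lambda_Z^\vee\to\Lambda'_W$ which multiplies the form by 2.
\end{lemma}
\begin{proof}
We have orthogonal decompositions
$$H^2(Z,\Q)=(I^\perp)_\Q\oplus\langle F,S+\sigma(S)\rangle_\Q\oplus(\Lambda_Z)_\Q,\qquad N^\perp=\langle F_W,S_W\rangle\oplus\Lambda'_W.$$
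The second holds over $\Z$ because $U$ is unimodular. By Proposition \ref{prop: push} and \eqref{eq: F and S}, $\pi_*$ kills $I^\perp$ and, doubling the form, maps the other two summands on the left onto the $\Q$-spans of the two on the right. So it commutes with the projections to the last summands. These projections send $H^2(Z,\Z)$ onto $\Lambda_Z^\vee$, and $\pi_*H^2(Z,\Z)=N^\perp$ onto $\Lambda'_W$.
\end{proof}

\subsection{The family $\cL$}\label{subsec: L}
We recall the construction of \cite[Proposition 6.2]{vGSc}. Put $\theta:=\sqrt{-2}$. The members $X$ of $\cL$ are the K3 surfaces
$$y^2=x\left(x^2+a(t)x+b(t)\right),\qquad a(t)=2\alpha(t^2),\quad b(t)=\tfrac12\alpha(t^2)^2+t\beta(t^2),$$
with $\deg\alpha\leq2$ and $\deg\beta\leq3$. The very general one has Picard number 10. The surface $Y$ has equation $y^2=x(x^2-2ax+a^2-4b)$, and $\pi(x,y,t)=(x+a+b/x,\ y(1-b/x^2),\ t)$. Since $a$ is even and $a(t)^2-4b(t)=4b(-t)$, there is an isomorphism
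$$\psi:X\to Y,\qquad \psi(x,y,t)=(-2x,-2\theta y,-t).$$
For the forms $dx\wedge dt/y$ on the two surfaces we get $\pi^*\omega_Y=\omega_X$, hence $\pi_*\omega_X=2\omega_Y$, and $\psi^*\omega_Y=\frac{\theta}{2}\omega_X$. The complex multiplication is the endomorphism $\nu:=\psi^*\circ\pi_*$ of $(T_X)_\Q$. It satisfies $\nu(\omega_X)=\theta\omega_X$. Thus $\nu^2+2$ is defined over $\Q$ and kills $\omega_X$, so $\nu^2=-2$.

\section{The main results}\label{sec: main}

\begin{theorem}\label{thm: main}
Let $X\in\cL$ with $\rho(X)=10$. There are vectors $w_1,v_1,\ldots,w_6,v_6\in T_X$ with Gram matrix $\Gamma$, and an isometry of lattices $j:T_Y\to T_X$, such that in this basis of $(T_X)_\Q$:
\begin{enumerate}
\item the map $\gamma:=j\circ\pi_*$ has matrix $\begin{bmatrix}0&1\\2&0\end{bmatrix}^{\oplus6}$;
\item the complex multiplication $\nu$ has matrix $\begin{bmatrix}0&1\\-2&0\end{bmatrix}^{\oplus6}$.
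\end{enumerate}
If $\rho(X)>10$, the same holds with $\Lambda_X$ and $\Lambda'_Y$ in place of $T_X$ and $T_Y$. In that case $\nu$ acts on $\Lambda_X$ by specialization, and restricts to the complex multiplication on $T_X$.
\end{theorem}

\begin{remark}
To regard $\pi_*$ as a self-map one must identify $T_Y$ with $T_X$. This identification is implicit in \cite[Section 5.1]{G}, and we call it $j$. It has to be an isometry of lattices which does not respect the Hodge structures. Indeed, Hodge endomorphisms of $(T_X)_\Q$ are determined by their eigenvalue on $\omega_X$ and hence commute, while the blocks in (1) and (2) anticommute.
\end{remark}

For $Z\in\cN$ a marking identifies $\Lambda_Z$ with the lattice $T_X$ of the theorem, and so $\gamma$ acts on $\Lambda_Z$. The next statement holds for every such identification, and for every choice of the isometry $j$ in the definition of $\gamma$.

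\begin{corollary}\label{cor: criterion}
Let $Z\in\cN$ and let $W$ be the minimal resolution of $Z/\sigma$. Suppose that $\gamma$ preserves $(T_Z)_\Q$, or equivalently its orthogonal complement $(NS(Z)\cap\Lambda_Z)_\Q$. Then $T_Z\simeq T_W$ and $NS(Z)\simeq NS(W)$.
\end{corollary}

\subsection{Hermitian lattices over $\Z[\sqrt{-2}]$}
The ring $\cO:=\Z[\theta]$ is a principal ideal domain. A Hermitian lattice is a free $\cO$-module $L$ of finite rank with an $\cO$-valued Hermitian form $h$, linear in the first variable. It is even if $h(u,u)\in2\Z$ for all $u\in L$, and unimodular if it is its own dual with respect to $h$. We need two even unimodular lattices of rank 2:
\begin{align*}
H&=\cO e+\cO f, & h(e,e)=h(f,f)&=0, & h(e,f)&=1;\\
D&=\cO p+\cO q, & h(p,p)=h(q,q)&=-2, & h(q,p)&=1+\theta.
\end{align*}
The lattice $D$ is negative definite, of determinant $4-|1+\theta|^2=1$.

\begin{lemma}\label{lem: hermitian}
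An even unimodular Hermitian lattice $L$ of signature $(1,2k+1)$ is isometric to $D^{\oplus k}\oplus H$.
\end{lemma}
\begin{proof}
We use the following fact three times.
\begin{itemize}
\item[$(*)$] If $e\in L$ is primitive and isotropic and $n\in\Z$, there is $f\in L$ with $h(e,f)=1$ and $h(f,f)=2n$.
\end{itemize}
Indeed, unimodularity gives $f$ with $h(e,f)=1$, and adding $me$ to $f$, with $m\in\Z$, adds $2m$ to the even number $h(f,f)$.

Let $k=0$, and let $u,u'$ be a basis. Put $A=h(u,u)$, $B=h(u',u)$ and $C=h(u',u')$, so that $AC-|B|^2=-1$. The vector $Au'+(1-B)u$ has norm $A(AC-|B|^2+1)=0$. It is nonzero if $A\neq0$, and $u$ is isotropic if $A=0$. So $L$ has a primitive isotropic vector, and by $(*)$ it contains $H$. As $H$ is unimodular, $L=H$.

Let $k\geq1$. By Meyer's theorem $L$ has an isotropic vector, so by $(*)$ it has a vector $q$ of norm $-2$. The $h$-orthogonal complement of $q$ is indefinite, of rank $4k+2\geq6$ over $\Z$, so it contains a primitive isotropic vector $e$. By $(*)$ there is $p$ of norm $-2$ with $h(e,p)=1$. For every $c\in\cO$ the vector $q+ce$ has norm $-2$, and $h(q+ce,p)=h(q,p)+c$. We choose $c$ so that this number is $1+\theta$. Then $p$ and $q+ce$ span a copy of $D$, which is an orthogonal summand because it is unimodular. Its complement is even unimodular of signature $(1,2k-1)$, and we conclude by induction.
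\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}
Until Section \ref{subsub: special} we assume $\rho(X)=10$, and we write $T:=T_X$.

\subsubsection{The Hermitian form}
By Lemma \ref{lem: duality}, the map $\nu=\psi^*\circ\pi_*$ doubles the form and $\nu(T^\vee)=T$. In particular $\nu(T)\subset T$. Since $\nu^2=-2$, this makes $T$ a free $\cO$-module of rank 6, with $\theta$ acting as $\nu$. Moreover $\nu u\cdot u'=\frac12\,\nu^2u\cdot\nu u'=-u\cdot\nu u'$. Hence
$$h(u,u'):=u\cdot u'+\theta\,(\nu^{-1}u\cdot u')$$
is a Hermitian form whose real part is the intersection form. It is even, of signature $(1,5)$. A vector $u\in T_\Q$ satisfies $h(u,T)\subset\cO$ if and only if $u\in T^\vee\cap\nu(T^\vee)=T$. So $(T,h)$ is unimodular, and Lemma \ref{lem: hermitian} gives
\begin{equation}\label{eq: splitting}
T=D\oplus D\oplus H.
\end{equation}

\subsubsection{The basis and the matrix of $\nu$}
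In $D$ put $p':=2q+(1+\theta)p$. Then
$$h(p',p)=2(1+\theta)-2(1+\theta)=0,\qquad h(p',p')=2h(p',q)=2(-4+3)=-2.$$
Let $v_1,v_2$ be the vectors $p,p'$ of the first copy of $D$, and $v_3,v_4$ those of the second. In $H$ take $v_5:=e-2f$ and $v_6:=e+2f$. These six vectors are $h$-orthogonal, of norms $-2,-2,-2,-2,-4,4$.

Put $w_i:=\theta v_i$. Then $w_i\cdot v_i=0$ and $w_i^2=2v_i^2$, so the Gram matrix of $w_1,v_1,\ldots,w_6,v_6$ is $\Gamma$. We have $\nu(w_i)=-2v_i$ and $\nu(v_i)=w_i$, which is (2).

\subsubsection{The matrix of $\gamma$}
Let $r$ be the complex conjugation of $T_\Q$ in the basis $v_1,\ldots,v_6$, that is, $r(v_i)=v_i$ and $r(w_i)=-w_i$. It is $\cO$-antilinear and preserves the intersection form. It also preserves the lattice \eqref{eq: splitting}: it fixes $e$ and $f$, and in each copy of $D$ it fixes $p$ and sends $q=\frac12(p'-(1+\theta)p)$ to $q+\theta p$.

Therefore $j:=-r\circ\psi^*$ is an isometry $T_Y\to T_X$. The map $\gamma=j\circ\pi_*=-r\circ\nu$ satisfies $\gamma(w_i)=2v_i$ and $\gamma(v_i)=w_i$, which is (1).

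\subsubsection{Higher Picard number}\label{subsub: special}
As in \cite{G}, we view an arbitrary $X\in\cL$, with its fibration, zero section and involution, as the central fiber of a smooth family $(X_s)$ over a disc, whose very general fiber lies in $\cL$ and has Picard number 10. Remark \ref{rem: family} explains why such a family exists. The resolved quotients form a smooth family too, so $\Lambda_{X_s}$, $\Lambda'_{Y_s}$ and $\pi_*$ do not depend on $s$.

The lattice $\Lambda_X$ has countably many endomorphisms, so uncountably many fibers of Picard number 10 give the same $\nu$. The analytic identity $\nu(\omega_{X_s})=\theta\omega_{X_s}$ then holds on the whole disc, and so $\nu$ restricts to the complex multiplication on $T_X$. The basis and the isometry $j$ of any one of these fibers satisfy (1) and (2) for $X$.\qed

\begin{remark}\label{rem: family}
Let $\mathcal{B}$ be the smooth 10-dimensional germ, in the deformation space of $X$, on which the period lies in $(\Lambda_X)_\C$. The involution extends over $\mathcal{B}$ by the local Torelli theorem. The fibration and the zero section extend because $F$ and $S$ stay algebraic and $h^1(F)=h^1(S)=0$. The involution stays symplectic and trivial on the base, so it stays a translation. We obtain Weierstrass coefficients $(a_s,b_s)$, binary forms of degrees 4 and 8, holomorphic in $s\in\mathcal{B}$.

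Changing the two variables gives a map $\mathcal{B}\times GL_2(\C)\to\C^5\times\C^9$ between manifolds of dimension 14. Its fibers are countable, because a K3 surface has countably many markings and automorphisms. So it is finite and open near $(0,\mathrm{id})$. Hence a very general arc through $X$ in the space of pairs $(\alpha,\beta)$ lifts to $\mathcal{B}\times GL_2(\C)$ after a ramified base change, and this gives the family.
\end{remark}

\subsection{Proof of Corollary \ref{cor: criterion}}
By Lemma \ref{lem: duality} for $X$, the map $\gamma$ doubles the form and sends $\Lambda_Z^\vee$ onto $\Lambda_Z$. By the same lemma for $Z$, with $\pi$ now the quotient map of $Z$, the composition $\gamma\circ\pi_*^{-1}$ is an isometry $\Lambda'_W\to\Lambda_Z$. As $\ell(\Lambda'_W)=6$, Proposition \ref{prop: extend} extends it to an isometry $J:H^2(W,\Z)\to H^2(Z,\Z)$. We have
$$J\left((T_W)_\Q\right)=\gamma\left((T_Z)_\Q\right)=(T_Z)_\Q.$$
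Transcendental lattices are primitive, so $J(T_W)=T_Z$. Taking orthogonal complements gives $J(NS(W))=NS(Z)$.\qed

\begin{example}
For $d\geq3$ let $\Theta_d:=\cO(e-df)\subset H$. Nonzero vectors of $(\Theta_d)_\Q\cap T^\vee=\theta^{-1}\Theta_d$ have square at most $-d$, so making $\Theta_d$ algebraic creates no new fiber component and leaves the action of $\sigma$ unchanged. This gives a subfamily of $\cN$ of codimension 2, whose very general member has $T_Z=D\oplus D\oplus\cO(e+df)$, of discriminant $2^7d^2$. This lattice is preserved by $\nu$ and $r$, hence by $\gamma$, and so $NS(Z)\simeq NS(W)$. We recover \cite[Theorem 1.3]{G}.
\end{example}

\section{Symplectic involutions on K3 surfaces with Picard number 10}\label{sec: rank 10}

Let $\iota$ be any symplectic involution on a projective K3 surface $X$. The projection of $H^2(X,\Z)$ to $I_\Q$ is $I^\vee$, so by Proposition \ref{prop: push} the map $\pi_*$ is an isometry $I^\vee(2)\to N^\perp$. This gives the formula of Nikulin \cite{NikRat}:
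\begin{equation}\label{eq: Nikulin}
T_Y\simeq\left((T_X)_\Q\cap I^\vee\right)(2).
\end{equation}

\begin{theorem}\label{thm: rank 10}
Let $m>0$ be odd. There is a 10-dimensional family of projective K3 surfaces whose very general member $X$ has a symplectic involution with
$$T_X\simeq T_Y\simeq U(2m)\oplus U\oplus D_4^{\oplus2},\qquad NS(X)\simeq NS(Y).$$
These families are pairwise distinct, and for $m>1$ the surface $X$ has no van Geemen--Sarti involution.
\end{theorem}
\begin{proof}
An even indefinite 2-elementary lattice is determined by its signature, by $\ell$, and by whether its discriminant form is integer valued \cite[Theorem 3.6.2]{NikInt}. So $I\simeq U(2)^{\oplus2}\oplus U\oplus D_4^{\oplus2}$. If $e_i,f_i$ are standard bases of the two copies of $U(2)$, then $e_1$ and $mf_1+e_2$ span a primitive copy of $U(2m)$. We get a primitive sublattice
$$T_m:=U(2m)\oplus U\oplus D_4^{\oplus2}\subset I\subset\Lambda_{K3}$$
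of signature $(2,10)$. By the surjectivity of the period map it defines a 10-dimensional family of projective K3 surfaces, whose very general member has $T_X=T_m$.

The involution of $\Lambda_{K3}$ with invariant lattice $I$ fixes the period, and its anti-invariant lattice $E_8(2)$ is negative definite with no vector of square $-2$. By \cite[Theorem 4.3]{Nik}, such an isometry is induced by a symplectic involution, after changing the marking by an element of the Weyl group. This change does not move $T_X$. Since $D_4^\vee(2)\simeq D_4$, formula \eqref{eq: Nikulin} gives
$$T_Y\simeq U(m)\oplus U(2)\oplus D_4^{\oplus2}.$$
The lattices $U(2m)\oplus U$ and $U(m)\oplus U(2)$ have Gram matrices $\left[\begin{smallmatrix}0&A\\A^t&0\end{smallmatrix}\right]$, with $A=\mathrm{diag}(2m,1)$ and $A=\mathrm{diag}(m,2)$. For odd $m$ these two matrices $A$ have the same Smith normal form, so $T_X\simeq T_Y$. As $\ell(T_m)=6$, Proposition \ref{prop: extend} gives $NS(X)\simeq NS(Y)$. The last assertions follow from $d(NS(X))=2^6m^2$ and $d(U\oplus N)=2^6$.
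\end{proof}

\begin{remark}\label{rem: correction}
Suppose that $\rho(X)=10$ and $NS(X)\simeq NS(Y)$. We claim that the 2-part of the discriminant group of $NS(X)$ has length 6. Comparing discriminants in \eqref{eq: Nikulin}, we see that $T_X$ has index $2^6$ in $(T_X)_\Q\cap I^\vee$. In other words, the 12-dimensional space $T_X/2T_X$ meets the radical $R=2I^\vee/2I$ of $I/2I$ in dimension 6. So it maps onto the nondegenerate 6-dimensional space $(I/2I)/R$, and its own radical has dimension 6. This is the claim.

The lattices $(\langle4d\rangle\oplus E_8(2))'\oplus\langle-2d\rangle$ of \cite[Theorem 2.6]{G} contain with index 2 a lattice in which all products are even. Their form modulo 2 thus has rank at most 2, and the length is at least 8. So they cannot be used in Theorem \ref{thm: rank 10}. The difference comes from the class called $D$ in the proof given there: it is 2-divisible modulo $N$, so $NS(Y)$ is larger than the lattice computed there.
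\end{remark}

\end{document}
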